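\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\NA}{\mathrm{NA}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Norm attaining operators into preduals of $\ell_1$]{On norm attaining operators into preduals of $\ell_1$ and polyhedral spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Banach space $Y$ has Lindenstrauss' property B if, for every Banach space $X$, the norm attaining operators from $X$ to $Y$ are dense. It has property $B^k$ if the same is true among compact operators. We prove the following.
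\begin{enumerate}
\item If the dual ball of each separable subspace of $Y$ has only countably many extreme points, up to rotations, then $Y$ has property B.
\item Every real or complex isometric predual of $\ell_1(\Gamma)$ has property B, and so does each of its closed subspaces.
\item Every polyhedral Banach space has property $B^k$.
\item There are $(IV)$-polyhedral norms on $c_0$, arbitrarily close to the usual one, which fail property B.
\end{enumerate}
Items (2) and (3) answer two questions recorded by M. Jung, M. Mart\'in and A. Rueda Zoca. Item (4) shows that the extreme points in (1) cannot be replaced by a boundary, and that (3) does not extend to non-compact operators.
\end{abstract}

\maketitle

\section{Introduction}

This paper studies the density of norm attaining operators with values in two classical families of Banach spaces, the preduals of $\ell_1$ and the polyhedral spaces.

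\subsection{Property B}
We write $L(X,Y)$ for the bounded operators between Banach spaces $X$ and $Y$, and $\NA(X,Y)$ for the set of those $T$ with $\|Tx\|=\|T\|$ for some $x$ in the closed unit ball $B_X$. The Bishop--Phelps theorem \cite{BP} says that the norm attaining functionals are dense in $X^*$. J. Lindenstrauss \cite{Lin} asked for which range spaces this persists, and $Y$ is said to have \emph{property B} if $\NA(X,Y)$ is dense in $L(X,Y)$ for every $X$.

Lindenstrauss showed that a strictly convex space containing $c_0$ fails property B. So do $C[0,1]$, by W. Schachermayer \cite{Sch}, and $\ell_p$ for $1<p<\infty$, by W.T. Gowers \cite{Gow}. The standard sufficient conditions are Lindenstrauss' property $\beta$ and the more general property quasi-$\beta$ of M.D. Acosta, F.J. Aguirre and R. Pay\'a \cite{AAP}. Both ask for a norming family of functionals, each separated from the others by a unit vector, with some uniformity in the separation. The condition that we introduce involves no separation and, unlike property $\beta$, it passes to subspaces.

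\subsection{Preduals of $\ell_1$}
A predual of $\ell_1(\Gamma)$ is a Banach space whose dual is isometric to $\ell_1(\Gamma)$. The simplest ones, namely $c_0(\Gamma)$ and $C(K)$ for a scattered compact space $K$, have property $\beta$. M. Jung, M. Mart\'in and A. Rueda Zoca \cite[Section 3]{JMR} obtained density of $\NA(X,Y)$ for preduals $Y$ of $\ell_1$ under an additional assumption on $X$. They record as unsolved the question of whether all preduals of $\ell_1$ have property B.

Let $E(Y^*)$ be the set of extreme points of $B_{Y^*}$. A set of functionals is \emph{countable up to rotations} if it is covered by countably many sets $\{\lambda g:|\lambda|=1\}$. We say that $Y$ satisfies condition (CE) if
\[
E(Z^*)\text{ is countable up to rotations for every separable closed subspace }Z\subset Y.
\]
In Section \ref{section-B} we answer the question by proving the following.

\begin{theorem*}
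Let $Y$ be a real or complex Banach space.
\begin{enumerate}
\item If $Y$ satisfies (CE), then $Y$ has property B.
\item If $Y$ is a closed subspace of a predual of $\ell_1(\Gamma)$, then $Y$ satisfies (CE), and hence has property B.
\end{enumerate}
\end{theorem*}

The approximating operators are finite rank perturbations of the given one. Among real $L_1$-preduals, the preduals of $\ell_1(\Gamma)$ are exactly those whose closed subspaces all have property B (Corollary \ref{hereditary}).

\subsection{Compact operators and polyhedrality}
A space $Y$ has \emph{property $B^k$} if every compact operator into $Y$ is a limit of norm attaining compact operators. J. Johnson and J. Wolfe \cite{JW} proved this for $L_1$-preduals, and Mart\'in \cite{Mar14} found the first spaces which fail it.

A real Banach space is \emph{polyhedral} if the unit ball of each of its finite dimensional subspaces is a polytope. Polyhedral spaces with the approximation property have property $B^k$ \cite[Corollary 4.5]{Mar16}. Whether the approximation property can be dropped is a second question recorded in \cite[Section 3]{JMR}. We show in Theorem \ref{compact} that it can.

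\subsection{Polyhedral spaces without property B}
It is then natural to ask whether polyhedrality implies property B itself. Section \ref{section-example} shows that it does not, even under the strong form of polyhedrality numbered $(IV)$ in \cite{FV}, also known as property $(*)$. In fact every separable infinite dimensional polyhedral space has a $(IV)$-polyhedral renorming which fails property B.

\section{Functionals that norm an open set of operators}
\label{section-open}

In this section $X$ and $Y$ are non-zero real or complex Banach spaces, and $F(X,Y)$ is the space of finite rank operators. For $\psi\in X^*$ and $y\in Y$, the operator $\psi\otimes y$ sends $x$ to $\psi(x)y$.

We fix a non-empty closed set $\cA\subset L(X,Y)$ with $\cA+F(X,Y)\subset\cA$. It is a complete metric space without isolated points, and all topological notions refer to it. For $g\in B_{Y^*}$ consider the closed set
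\[
\cA_g=\{S\in\cA:\|S^*g\|=\|S\|\}.
\]
On $\cA_g$ the operator norm is computed by a single functional. Our positive results on property B rest on the following theorem.

\begin{theorem}\label{open}
If $Y$ satisfies (CE), then the union of the interiors of the sets $\cA_g$, $g\in B_{Y^*}$, is dense in $\cA$.
\end{theorem}

We need four lemmas. For $S\in L(X,Y)$ and $\delta>0$ put
\[
M(S,\delta)=\{f\in B_{Y^*}:\|S^*f\|>\|S\|-\delta\},\qquad
M(S)=\{f\in B_{Y^*}:\|S^*f\|=\|S\|\}.
\]
The first set is never empty, while the second may be. By the triangle inequality,
\begin{equation}\label{stable}
\|R-S\|<\delta/4\quad\Longrightarrow\quad M(R,\delta/2)\subset M(S,\delta).
\end{equation}

The perturbation in the first lemma goes back to Lindenstrauss \cite{Lin}.

\begin{lemma}\label{perturb}
Let $S\neq0$, let $0<\eta\leqslant1$, and let $g\in B_{Y^*}$ and $y\in B_Y$ satisfy $g(y)\geqslant0$. Put $S'=S+\eta\,(S^*g)\otimes y$. Then $\|S'-S\|\leqslant\eta\|S\|$, and every $f\in M(S',\delta)$ satisfies
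\[
|f(y)|\geqslant g(y)-\frac{2(\|S\|-\|S^*g\|)+\delta}{\eta\|S\|}.
\]
\end{lemma}

\begin{proof}
The first assertion is clear. For every $f$ we have $(S')^*f=S^*f+\eta f(y)S^*g$. Hence, if $f\in M(S',\delta)$,
\begin{align*}
\|S\|(1+\eta|f(y)|)&\geqslant\|(S')^*f\|>\|(S')^*g\|-\delta=\|S^*g\|(1+\eta g(y))-\delta\\
&\geqslant\|S\|(1+\eta g(y))-2(\|S\|-\|S^*g\|)-\delta.
\end{align*}
Subtract $\|S\|$ and divide by $\eta\|S\|$.
\end{proof}

Let $V\subset\cA$, $x\in B_X$ and $\varepsilon>0$. We say that $x$ \emph{controls $V$ within $\varepsilon$} if there is a $\delta>0$ such that
\[
|f(Rx)|>\|R\|-\varepsilon\qquad\text{for all }R\in V\text{ and }f\in M(R,\delta).
\]
In that case $x$ also controls every subset of $V$ within $\varepsilon$.

\begin{lemma}\label{control}
For each $\varepsilon>0$, every non-empty open set $U\subset\cA$ has a non-empty open subset which is controlled within $\varepsilon$ by some $x\in B_X$.
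\end{lemma}

\begin{proof}
Fix a non-zero $S\in U$ and let $s=\|S\|$. Given $0<\eta\leqslant1$ with $\eta^2<s$, choose $x\in B_X$ and $g\in B_{Y^*}$ such that $g(Sx)$ is real and greater than $s-\eta^2$. Let $S'$ be the operator of Lemma \ref{perturb} for $y=Sx/s$. Since $s-\|S^*g\|<\eta^2$, each $f\in M(S',\eta^2)$ satisfies
\[
|f(Sx)|\geqslant s-\eta^2-3\eta\geqslant s-4\eta.
\]
Let $V=\{R\in\cA:\|R-S'\|<\eta^2/4\}$, which contains $S'$. If $R\in V$, then $\|R-S\|\leqslant\eta(s+1)$, and $M(R,\eta^2/2)\subset M(S',\eta^2)$ by \eqref{stable}. Therefore, for $f\in M(R,\eta^2/2)$,
\[
|f(Rx)|\geqslant s-4\eta-\eta(s+1)\geqslant\|R\|-4\eta-2\eta(s+1).
\]
For small $\eta$ we have $V\subset U$ and $4\eta+2\eta(s+1)<\varepsilon$.
\end{proof}

V. Zizler \cite{Ziz} proved that the operators with norm attaining adjoint are dense, and \AA. Lima \cite{Lim} proved that such an adjoint attains its norm at an extreme point. The next lemma is a version of these facts relative to a subspace of $Y$. Note that the subspace need not contain the range of the operator.

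\begin{lemma}\label{extreme}
Let $S\in\cA$ be non-zero. Suppose that, for each $n\in\nn$, $S$ belongs to a set controlled within $1/n$ by $x_n\in B_X$. If $Z$ is a closed subspace of $Y$ containing all the vectors $Sx_n$, then there is an $f\in M(S)$ with $f|_Z\in E(Z^*)$.
\end{lemma}

\begin{proof}
Consider the weak$^*$ compact set
\[
K=\{f\in B_{Y^*}:|f(Sx_n)|\geqslant\|S\|-1/n\text{ for all }n\in\nn\}.
\]
Any finitely many of the defining inequalities hold on $M(S,\delta)$ for small $\delta$. Thus $K$ is non-empty and contains $M(S)$. Letting $n\to\infty$ gives $K\subset M(S)$, so $K=M(S)$.

Let $K_Z=\{f|_Z:f\in K\}$, a non-empty weak$^*$ compact subset of $B_{Z^*}$. We claim that
\begin{equation}\label{KZ}
K_Z=\{h\in B_{Z^*}:|h(Sx_n)|\to\|S\|\}.
\end{equation}
The inclusion from left to right is clear. If $h$ belongs to the set on the right, then any norm preserving extension of $h$ lies in $M(S)=K$, which proves the claim.

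Suppose that $h\in K_Z$ and $h=th_1+(1-t)h_2$, where $0<t<1$ and $h_1,h_2\in B_{Z^*}$. Since $|h_i(Sx_n)|\leqslant\|S\|$ for all $n$, \eqref{KZ} shows that $h_1,h_2\in K_Z$. So $K_Z$ is a non-empty weak$^*$ compact extremal subset of $B_{Z^*}$. As in the proof of the Krein--Milman theorem, it contains an extreme point of $B_{Z^*}$.
\end{proof}

In particular, every non-empty open set $U\subset\cA$ contains a non-zero $S$ with
\begin{equation}\label{dense}
M(S)\cap E(Y^*)\neq\emptyset.
\end{equation}
Indeed, Lemma \ref{control} gives non-empty open sets $V_n\subset U\setminus\{0\}$ such that $\overline{V_{n+1}}\subset V_n$, the diameter of $V_n$ is less than $1/n$, and $V_n$ is controlled within $1/n$. Apply Lemma \ref{extreme}, with $Z=Y$, to their common point.

The last lemma is the main step. It says that if no functional norms an open set of operators, then there are two open sets whose norming functionals are told apart by one vector of $Y$. We use Choquet's lemma: the weak$^*$ open slices of $B_{Y^*}$ which contain a given extreme point form a base of its relative weak$^*$ neighborhoods (see \cite[Chapter 3]{FHHMZ}).

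\begin{lemma}\label{split}
Let $U\subset\cA$ be a non-empty open set which meets the interior of no $\cA_g$. Then there are non-empty open sets $V_0,V_1\subset U$, a vector $y\in Y$ and a number $\alpha>0$ such that
\begin{enumerate}
\item $|f(y)|<\alpha$ whenever $R\in V_0$ and $f\in M(R)$;
\item $|f(y)|>\alpha$ whenever $R\in V_1$ and $f\in M(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{dense} we may fix a non-zero $S\in U$ and $g\in M(S)\cap E(Y^*)$.

We begin with $V_1$. Since $U$ is not contained in $\cA_g$, there are a $\gamma>0$ and a non-empty open set $U_1\subset U$, of diameter less than $\gamma$, such that
\[
\|R^*g\|<\|R\|-4\gamma\qquad\text{for all }R\in U_1.
\]
Lemma \ref{control} gives a non-empty open set $V_1\subset U_1$ controlled within $\gamma$ by some $x\in B_X$. Fix $R_1\in V_1$, and put $y=R_1x$ and $\alpha=\|R_1\|-3\gamma$. If $R\in V_1$ and $f\in M(R)$, then
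\[
|f(y)|\geqslant|f(Rx)|-\gamma>\|R\|-2\gamma>\alpha.
\]
This is (2). On the other hand, $|g(y)|\leqslant\|R_1^*g\|<\alpha$.

To find $V_0$, consider the set
\[
W=\{f\in B_{Y^*}:f\neq0\text{ and }|f(y)|<\alpha\}.
\]
It is a relative weak$^*$ neighborhood of the extreme point $g$. By Choquet's lemma there are a unit vector $z\in Y$ and a real number $\beta$ with
\[
g\in\{f\in B_{Y^*}:\re f(z)>\beta\}\subset W.
\]
We have $\beta\geqslant0$ because $0\notin W$. Since $W$ is invariant under rotations,
\begin{equation}\label{slice}
\{f\in B_{Y^*}:|f(z)|>\beta\}\subset W.
\end{equation}
Multiplying $z$ by a unimodular scalar does not affect \eqref{slice}, so we may assume that $g(z)$ is real and greater than $\beta$.

Choose $0<\eta\leqslant1$ so small that $S'=S+\eta\,(S^*g)\otimes z$ lies in $U$, and then choose $0<\delta<\eta\|S\|(g(z)-\beta)$. As $\|S^*g\|=\|S\|$, Lemma \ref{perturb} and \eqref{slice} give $M(S',\delta)\subset W$. Let
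\[
V_0=\{R\in U:\|R-S'\|<\delta/4\}.
\]
By \eqref{stable} we have $M(R)\subset W$ for every $R\in V_0$, which is (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{open}]
Suppose that some non-empty open set $U_\emptyset\subset\cA$ meets the interior of no $\cA_g$. We may assume that $0\notin U_\emptyset$. By induction on the length $|\sigma|$ of a finite sequence $\sigma$ of zeros and ones, we choose non-empty open sets $U_\sigma\subset U_\emptyset$ as follows. Given $U_\sigma$, Lemma \ref{split} provides sets $V_0,V_1\subset U_\sigma$, a vector $y_\sigma$ and a number $\alpha_\sigma$. For $i=0,1$, use Lemma \ref{control} to find a non-empty open set $U_{\sigma i}$ such that
\begin{enumerate}
\item[(a)] $\overline{U_{\sigma i}}\subset V_i$, and the diameter of $U_{\sigma i}$ is less than $1/(|\sigma|+1)$;
\item[(b)] $U_{\sigma i}$ is controlled within $1/(|\sigma|+1)$ by some $x_{\sigma i}\in B_X$.
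\end{enumerate}
Pick $R_\sigma\in U_\sigma$ for each $\sigma$. Let $Z$ be the closed linear span of all the vectors $y_\sigma$ and $R_\sigma x_\tau$, where $\sigma$ and $\tau$ are finite sequences and $\tau$ is non-empty. Then $Z$ is separable.

Let $b\in\{0,1\}^{\nn}$, and write $b|n$ for its initial segment of length $n$. By (a), the operators $R_{b|n}$ converge to an operator $S_b$ which lies in every $U_{b|n}$. In particular $S_bx_\tau\in Z$ for all $\tau$. By (b) and Lemma \ref{extreme}, there is an $f_b\in M(S_b)$ with $f_b|_Z\in E(Z^*)$.

Now let $b\neq b'$, and let $\sigma$ be their longest common initial segment. Say that $b$ extends $\sigma0$ and $b'$ extends $\sigma1$. Then
\[
|f_b(y_\sigma)|<\alpha_\sigma<|f_{b'}(y_\sigma)|.
\]
Since $y_\sigma\in Z$, the functional $f_b|_Z$ is not a rotation of $f_{b'}|_Z$. Hence $E(Z^*)$ is not countable up to rotations, contrary to (CE).
\end{proof}

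\section{Property B for preduals of $\ell_1$}
\label{section-B}

The main result of this section is the following.

\begin{theorem}\label{B}
Let $Y$ be a real or complex Banach space satisfying (CE). For every Banach space $X$, every $T\in L(X,Y)$ and every $\varepsilon>0$ there is a finite rank operator $R$ such that $\|R\|<\varepsilon$ and $T+R$ attains its norm. In particular, $Y$ has property B.
\end{theorem}

We isolate the use of the Bishop--Phelps theorem, since we will need it again in Section \ref{section-compact}.

\begin{lemma}\label{finish}
Let $X$ and $Y$ be non-zero, let $T\in L(X,Y)$, and let $\cA=T+\overline{F(X,Y)}$. Suppose that the union of the interiors of the sets $\cA_g$ is dense in $\cA$. Then for each $\varepsilon>0$ there is an $R\in F(X,Y)$ such that $\|R\|<\varepsilon$ and $T+R$ attains its norm.
\end{lemma}

\begin{proof}
There are a $g\in B_{Y^*}$ and a non-empty open set $U\subset\cA_g$ whose elements are at distance less than $\varepsilon$ from $T$. Choose a non-zero $S\in U$ with $S-T\in F(X,Y)$. Then $g\neq0$, so there is a $y\in Y$ with $g(y)=1$.

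By the Bishop--Phelps theorem there is a $\psi\in X^*$ such that $S^*g+\psi$ attains its norm at some $x\in B_X$, with $\|\psi\|$ so small that $S'=S+\psi\otimes y$ belongs to $U$. We have $(S')^*g=S^*g+\psi$ and $S'\in\cA_g$. Therefore
\[
\|S'x\|\geqslant|g(S'x)|=\|(S')^*g\|=\|S'\|.
\]
Take $R=S'-T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We may assume that $X$ and $Y$ are non-zero. Apply Theorem \ref{open} to $\cA=T+\overline{F(X,Y)}$, and then Lemma \ref{finish}.
\end{proof}

Condition (CE) passes to closed subspaces by its definition. Recall also that each extreme point of the dual ball of a subspace extends to an extreme point of the dual ball of the whole space. Consequently (CE) holds whenever $E(Y^*)$ is countable up to rotations. This already covers the preduals of $\ell_1$.

To treat uncountable $\Gamma$ we use two known results. The first, due to C. Stegall \cite{Ste}, says that $Y^*$ has the Radon--Nikod\'ym property if and only if every separable subspace of $Y$ has a separable dual. The second \cite{SY} says that every separable subspace of a Banach space $Y$ lies in a separable closed subspace $Z$ which admits a linear isometry $\Phi:Z^*\to Y^*$ with $(\Phi h)|_Z=h$ for all $h\in Z^*$.

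\begin{proposition}\label{predual}
Every real or complex predual of $\ell_1(\Gamma)$ satisfies (CE).
\end{proposition}

\begin{proof}
Identify $Y^*$ with $\ell_1(\Gamma)$, and let $(u_\gamma)_{\gamma\in\Gamma}$ be its unit vector basis. By the preceding remarks it suffices to consider a non-zero separable subspace $Z$ which admits an operator $\Phi$ as above.

Since $\ell_1(\Gamma)$ has the Radon--Nikod\'ym property, $Z^*$ is separable. Hence all elements of $\Phi(Z^*)$ are supported on one countable set $\Gamma_0\subset\Gamma$. If $h\in E(Z^*)$, then
\[
h=(\Phi h)|_Z=\sum_{\gamma\in\Gamma_0}a_\gamma\,u_\gamma|_Z,\qquad\text{where }\sum_{\gamma\in\Gamma_0}|a_\gamma|=1.
\]
As $h$ is extreme, $h=(a_\gamma/|a_\gamma|)\,u_\gamma|_Z$ for each $\gamma$ with $a_\gamma\neq0$. So $E(Z^*)$ is countable up to rotations.
\end{proof}

\begin{corollary}\label{examples}
Every closed subspace of each of the following spaces has property B.
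\begin{enumerate}
\item A real or complex predual of $\ell_1(\Gamma)$. This includes $c_0(\Gamma)$, and $C(K)$ for every scattered compact space $K$.
\item The Schreier space $X_{\mathcal{S}_\alpha}$, for any countable ordinal $\alpha$.
\end{enumerate}
\end{corollary}

\begin{proof}
Item (1) follows from Proposition \ref{predual} and Theorem \ref{B}. By \cite[Section 4]{ABC}, each element of $E(X_{\mathcal{S}_\alpha}^*)$ is a finitely supported sequence with entries in $\{-1,0,1\}$. There are only countably many of these, so Theorem \ref{B} also gives item (2).
\end{proof}

Among real $L_1$-preduals, item (1) is as large a class as possible.

\begin{corollary}\label{hereditary}
Let $Y$ be a real Banach space whose dual is isometric to some $L_1(\mu)$. Then every closed subspace of $Y$ has property B if and only if $Y^*$ is isometric to some $\ell_1(\Gamma)$.
\end{corollary}

\begin{proof}
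One direction is Corollary \ref{examples}. Suppose that $Y^*$ is not of the form $\ell_1(\Gamma)$. Then it contains $L_1[0,1]$ and fails the Radon--Nikod\'ym property, so $Y$ has a separable subspace with non-separable dual. This subspace lies in a separable subspace $Z$ of $Y$ which is itself an $L_1$-predual \cite[\S23]{Lac}, and $Z^*$ is again non-separable.

By a theorem of A. Lazar and J. Lindenstrauss \cite{LL}, a separable $L_1$-predual with non-separable dual contains an isometric copy of $C(\{0,1\}^{\nn})$. Thus $Y$ contains an isometric copy of $C[0,1]$, which fails property B \cite{Sch}.
\end{proof}

Theorem \ref{open} also applies to the residuality problem studied in \cite{JMR}.

\begin{corollary}\label{residual}
Suppose that $Y$ satisfies (CE) and that the norm attaining functionals are residual in $X^*$. Then $\NA(X,Y)$ is residual in $L(X,Y)$.
\end{corollary}

\begin{proof}
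We may assume that $X$ and $Y$ are non-zero. Take $\cA=L(X,Y)$. For $g\neq0$, the map $S\mapsto S^*g$ is a bounded linear surjection onto $X^*$, and hence is open. So $S^*g$ attains its norm for all $S$ in a residual subset of $\cA$. If such an $S$ lies in $\cA_g$, then $S$ attains its norm.

Thus $\NA(X,Y)$ is residual in the interior of each $\cA_g$. The union of these interiors is dense by Theorem \ref{open}, and the Banach category theorem completes the proof.
\end{proof}

\section{Compact operators into polyhedral spaces}
\label{section-compact}

A set $\cB\subset B_{Y^*}$ is a \emph{boundary} for $Y$ if for each $y\in Y$ there is a $g\in\cB$ with $|g(y)|=\|y\|$. V. Fonf proved that every separable polyhedral Banach space has a countable boundary \cite{Fon81,Fon00}. Closed subspaces of polyhedral spaces are polyhedral, so the next theorem applies to all polyhedral spaces, separable or not.

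\begin{theorem}\label{compact}
Suppose that every separable closed subspace of $Y$ has a countable boundary. For every Banach space $X$, every compact $T\in L(X,Y)$ and every $\varepsilon>0$ there is a finite rank operator $R$ such that $\|R\|<\varepsilon$ and $T+R$ attains its norm. In particular, every polyhedral Banach space has property $B^k$.
\end{theorem}

The proof combines Baire's theorem with the fact, also used in \cite{JMR}, that the adjoint of a compact operator attains its norm on any boundary.

\begin{proof}
We may assume that $T\neq0$. The closure $Z$ of $T(X)$ is separable, so it has a countable boundary $\cB$. Regard $T$ as an operator into $Z$, and let $\cA=T+\overline{F(X,Z)}$.

Each $S\in\cA$ is compact. Hence the closure of $S(B_X)$ contains a vector $z$ with $\|z\|=\|S\|$. If $g\in\cB$ satisfies $|g(z)|=\|z\|$, then $\|S^*g\|=\|S\|$. Therefore
\[
\cA=\bigcup_{g\in\cB}\cA_g.
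\]
This is a countable union of closed sets, so by Baire's theorem the union of their interiors is dense in $\cA$. Now apply Lemma \ref{finish} with $Z$ in place of $Y$.
\end{proof}

\section{A polyhedral space without property B}
\label{section-example}

All spaces in this section are real. Following \cite{FV}, $Y$ is called \emph{$(IV)$-polyhedral} if $f(y)<1$ whenever $\|y\|=1$ and $f$ is a weak$^*$ accumulation point of $E(Y^*)$. We will verify this through a boundary $\cB$ with the following property:
\begin{equation}\label{gap}
\text{if }\|y\|=1,\text{ then }\{f\in\cB:|f(y)|>1-\delta\}\text{ is finite for some }\delta>0.
\end{equation}

Suppose that \eqref{gap} holds. Near each unit vector the norm is then the maximum of finitely many functionals, so compactness of finite dimensional spheres shows that $Y$ is polyhedral. Moreover, by Milman's theorem $E(Y^*)$ lies in the weak$^*$ closure of $\cB\cup(-\cB)$. Hence only finitely many $f\in E(Y^*)$ satisfy $f(y)>1-\delta$, and $Y$ is $(IV)$-polyhedral.

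\begin{theorem}\label{example}
For each $\varepsilon>0$ there is a norm $N$ on $c_0$, with $\|\cdot\|_\infty\leqslant N\leqslant(1+\varepsilon)\|\cdot\|_\infty$, such that $Y=(c_0,N)$ has the following properties.
\begin{enumerate}
\item $Y$ has a countable boundary satisfying \eqref{gap}. In particular, it is $(IV)$-polyhedral.
\item The identity $I:(c_0,\|\cdot\|_\infty)\to Y$ is at distance at least $1/3$ from every norm attaining operator. In particular, $Y$ fails property B.
\end{enumerate}
\end{theorem}

The proof of item (2) adapts Lindenstrauss' argument for strictly convex ranges \cite{Lin}, which exploits the line segments in the unit sphere of $c_0$.

\begin{proof}
Let $\gamma_n=\varepsilon2^{-n}$. For $k\in\nn$ and $z\in c_0$ define
\[
p_k(z)=(1+\gamma_k)\|z\|_\infty+\sum_{n<k}\gamma_n|z(n)|,\qquad N(z)=\sup_{k\in\nn}p_k(z).
\]
Each $p_k$ is a norm lying between $\|\cdot\|_\infty$ and $(1+\varepsilon)\|\cdot\|_\infty$, and hence so is $N$. We will repeatedly use the identity
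\begin{equation}\label{step}
p_{k+1}(z)-p_k(z)=\gamma_k\Big(|z(k)|-\frac12\|z\|_\infty\Big).
\end{equation}
It shows that, for $z\neq0$, the sequence $(p_k(z))_k$ is eventually strictly decreasing. So the supremum defining $N(z)$ is attained.

We first prove item (1). Let $\cB$ be the countable set of all functionals
\begin{equation}\label{boundary}
\pm(1+\gamma_k)e_j^*+\sum_{n<k}\pm\gamma_ne_n^*,\qquad j,k\in\nn,
\end{equation}
with all choices of signs, where $(e_n^*)$ are the coordinate functionals. For fixed $k$ their maximum at $z$ is $p_k(z)$. Thus $\cB$ is a boundary for $Y$.

Let $N(z)=1$, and choose $k_0$ such that $|z(k)|<\|z\|_\infty/2$ for all $k\geqslant k_0$. If $f$ is as in \eqref{boundary} with $k>k_0$, then \eqref{step} gives
\[
|f(z)|\leqslant p_{k_0+1}(z)<p_{k_0}(z)\leqslant1.
\]
If instead $j\geqslant k_0$, then $|f(z)|\leqslant1-\|z\|_\infty/2$. Only finitely many functionals remain, which proves \eqref{gap}.

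We now prove item (2). Suppose that $\eta=\|S-I\|<1/3$ and that $S$ attains its norm at a point $x$ with $\|x\|_\infty\leqslant1$. Since $\|\cdot\|_\infty\leqslant N$,
\begin{equation}\label{close}
\|Sv-v\|_\infty\leqslant\eta\qquad\text{whenever }\|v\|_\infty\leqslant1.
\end{equation}
Choose $k$ with $p_k(Sx)=N(Sx)=\|S\|$. Then $p_{k+1}(Sx)\leqslant p_k(Sx)$, so \eqref{step} and \eqref{close} give
\[
|x(k)|\leqslant|(Sx)(k)|+\eta\leqslant\frac{1+\eta}{2}+\eta<1.
\]
For $t\in[-1,1]$, let $x_t$ be obtained from $x$ by changing its $k$th coordinate to $t$. The function $t\mapsto p_k(Sx_t)$ is convex and bounded above by $\|S\|$. It takes the value $\|S\|$ at the interior point $t=x(k)$, so it is constant. In particular $p_k(Sx_1)=\|S\|$. But \eqref{close} yields
\[
|(Sx_1)(k)|\geqslant1-\eta>\frac{1+\eta}{2}\geqslant\frac12\|Sx_1\|_\infty.
\]
By \eqref{step}, $N(Sx_1)\geqslant p_{k+1}(Sx_1)>\|S\|$. This is impossible, because $\|x_1\|_\infty\leqslant1$.
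\end{proof}

The space of Theorem \ref{example} has a countable boundary, and it has property $B^k$ by Theorem \ref{compact}. So the hypothesis of Theorem \ref{compact} cannot replace (CE) in Theorem \ref{B}. We finish by transferring the example to other polyhedral spaces.

\begin{corollary}\label{renorm}
Every separable infinite dimensional polyhedral Banach space has an equivalent $(IV)$-polyhedral norm which fails property B.
\end{corollary}

\begin{proof}
Such a space contains a copy of $c_0$ \cite{Fon81}, which is complemented by Sobczyk's theorem. It is therefore isomorphic to $Y_0\oplus c_0$ with $Y_0$ separable and polyhedral.

Let $(g_n)$ be a countable boundary for $Y_0$, and use Fonf's renorming $\sup_n(1+1/n)|g_n(\cdot)|$. At a non-zero vector this new norm is strictly greater than the old one, while $\limsup_n(1+1/n)|g_n(\cdot)|$ is at most the old norm. Hence the functionals $(1+1/n)g_n$ form a boundary for the new norm which satisfies \eqref{gap}. If $Y$ is the space of Theorem \ref{example}, then the union of the two boundaries is a boundary for $Y_0\oplus_\infty Y$, and it too satisfies \eqref{gap}.

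Let $S=(S_0,S_1):c_0\to Y_0\oplus_\infty Y$ be at distance less than $1/3$ from $(0,I)$. Then $\|S_0\|<1/3<\|S_1\|$. If $S$ attained its norm, so would $S_1$, contrary to Theorem \ref{example}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAP}
M.~D. Acosta, F.~J. Aguirre, and R.~Pay\'a.
\newblock A new sufficient condition for the denseness of norm attaining operators.
\newblock {\em Rocky Mountain J. Math.}, 26:407--418, 1996.

\bibitem{ABC}
L.~Antunes, K.~Beanland, and H.~V. Chu.
\newblock On the geometry of higher order {S}chreier spaces.
\newblock arXiv:1903.03492, 2019.

\bibitem{BP}
E.~Bishop and R.~R. Phelps.
\newblock A proof that every {B}anach space is subreflexive.
\newblock {\em Bull. Amer. Math. Soc.}, 67:97--98, 1961.

\bibitem{FHHMZ}
M.~Fabian, P.~Habala, P.~H\'ajek, V.~Montesinos, and V.~Zizler.
\newblock {\em Banach space theory}.
\newblock CMS Books in Mathematics. Springer, New York, 2011.

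\bibitem{Fon81}
V.~P. Fonf.
\newblock Polyhedral {B}anach spaces.
\newblock {\em Mat. Zametki}, 30:627--634, 1981.

\bibitem{Fon00}
V.~P. Fonf.
\newblock On the boundary of a polyhedral {B}anach space.
\newblock {\em Extracta Math.}, 15:145--154, 2000.

\bibitem{FV}
V.~P. Fonf and L.~Vesel\'y.
\newblock Infinite-dimensional polyhedrality.
\newblock {\em Canad. J. Math.}, 56:472--494, 2004.

\bibitem{Gow}
W.~T. Gowers.
\newblock Symmetric block bases of sequences with large average growth.
\newblock {\em Israel J. Math.}, 69:129--151, 1990.

\bibitem{JW}
J.~Johnson and J.~Wolfe.
\newblock Norm attaining operators.
\newblock {\em Studia Math.}, 65:7--19, 1979.

\bibitem{JMR}
M.~Jung, M.~Mart\'in, and A.~Rueda Zoca.
\newblock Residuality in the set of norm attaining operators between {B}anach spaces.
\newblock {\em J. Funct. Anal.}, 284:109746, 2023. arXiv:2203.04023.

\bibitem{Lac}
H.~E. Lacey.
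\newblock {\em The isometric theory of classical {B}anach spaces}.
\newblock Springer, New York--Heidelberg, 1974.

\bibitem{LL}
A.~J. Lazar and J.~Lindenstrauss.
\newblock Banach spaces whose duals are {$L_1$} spaces and their representing matrices.
\newblock {\em Acta Math.}, 126:165--193, 1971.

\bibitem{Lim}
\AA.~Lima.
\newblock Intersection properties of balls in spaces of compact operators.
\newblock {\em Ann. Inst. Fourier (Grenoble)}, 28:35--65, 1978.

\bibitem{Lin}
J.~Lindenstrauss.
\newblock On operators which attain their norm.
\newblock {\em Israel J. Math.}, 1:139--148, 1963.

\bibitem{Mar14}
M.~Mart\'in.
\newblock Norm-attaining compact operators.
\newblock {\em J. Funct. Anal.}, 267:1585--1592, 2014.

\bibitem{Mar16}
M.~Mart\'in.
\newblock The version for compact operators of {L}indenstrauss properties {A} and {B}.
\newblock {\em Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. RACSAM}, 110:269--284, 2016.

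\bibitem{Sch}
W.~Schachermayer.
\newblock Norm attaining operators on some classical {B}anach spaces.
\newblock {\em Pacific J. Math.}, 105:427--438, 1983.

\bibitem{SY}
B.~Sims and D.~Yost.
\newblock Linear {H}ahn--{B}anach extension operators.
\newblock {\em Proc. Edinburgh Math. Soc.}, 32:53--57, 1989.

\bibitem{Ste}
C.~Stegall.
\newblock The {R}adon--{N}ikod\'ym property in conjugate {B}anach spaces.
\newblock {\em Trans. Amer. Math. Soc.}, 206:213--223, 1975.

\bibitem{Ziz}
V.~Zizler.
\newblock On some extremal problems in {B}anach spaces.
\newblock {\em Math. Scand.}, 32:214--224, 1973.

\end{thebibliography}
\end{document}
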